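\documentclass[11pt,oneside]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\f}{\mathfrak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\Gs}{G_{2(2)}^*}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sn}[1]{\langle #1\rangle}

\begin{document}

\title[Nilmanifolds with holonomy $G_{2(2)}^*$]
{The classification of invariant $G_{2(2)}^*$-structures with full
holonomy on nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 53C29. Secondary 17B30, 53C10, 53C30, 53C50}

\begin{abstract}
We classify the torsion-free $\Gs$-structures with full holonomy on
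nilpotent Lie algebras, with no assumption on the center or on
indecomposability. Up to isomorphism and a non-zero real factor there
are exactly two, both on the Lie algebra found by Fino and Luj\'an.
Every other torsion-free $\Gs$-structure on a nilpotent Lie algebra has
a parallel null vector in the center, and its restricted holonomy group
is unipotent of dimension at most $6$.
\end{abstract}

\maketitle

\section{Introduction}

The split exceptional group $\Gs\subset SO(4,3)$ is one of the
irreducible pseudo-Riemannian holonomy groups allowed by Berger's
theorem \cite{Berger}, and local metrics realizing it were obtained by
Bryant \cite{Bryant}. Such metrics are Ricci-flat. In definite signature
this would rule out homogeneous examples, but in signature $(4,3)$ it
does not.

Fino and Luj\'an \cite{FL} found invariant metrics with holonomy $\Gs$
on a compact nilmanifold $\Gamma\backslash G$. The Lie algebra $\f g_1$
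of $G$ is given by $de^1=de^2=de^3=0$ and
\begin{equation}\label{g1}
de^4=e^{12},\quad de^5=e^{23},\quad de^6=-e^{13},\quad
de^7=2(e^{26}-e^{34}-e^{16}+e^{25}).
\end{equation}
Working through Gong's list \cite{Gong} with the obstructions of Conti
and Fern\'andez \cite{CF}, they showed that no other indecomposable
nilpotent Lie algebra has a torsion-free $\Gs$-structure \emph{with
definite center}. Their obstructions do not apply to null central
vectors, so other nilmanifolds with full holonomy remained possible.
They also left open whether all torsion-free structures on $\f g_1$ have
full holonomy, and which of them are isomorphic.

In this paper we settle these three questions. For $\e=\pm1$ let
\begin{equation}\label{phie}
\varphi_\e=2(e^{456}-e^{235}-e^{136}-\e e^{124})
-e^{157}-e^{167}+e^{257}+e^{347}.
\end{equation}
We prove (Theorem \ref{main}) that a torsion-free $\Gs$-structure on an
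arbitrary nilpotent Lie algebra $\f g$ has full holonomy if and only if
$\f g\cong\f g_1$, and that it is then isomorphic to $c\varphi_\e$ for a
unique sign $\e$ and a unique real $c\neq0$. In all other cases there is
a central parallel null vector, and the holonomy algebra consists of
nilpotent endomorphisms and has dimension at most $6$. This bound is
sharp.

The proof uses neither Gong's list nor the classification in \cite{FL},
and all computations are done by hand. The main point is that $\f g$
always has a $4$-dimensional abelian ideal on which $*\varphi$ vanishes.
Such an ideal has only a few possible positions relative to $\varphi$.

Among related results, the indecomposable holonomy algebras contained in
$\f g^*_{2(2)}$ were listed by Fino and Kath \cite{FK}. Del Barco,
Ferreira and Kath \cite{BFK} determined which of those of type III come
from left-invariant structures. Freibert \cite{Freibert} classified the
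torsion-free structures on nilpotent almost abelian Lie algebras, and
Kath \cite{Kath2} treated symmetric spaces.

\section{Preliminaries}

We refer to \cite{Bryant,Kath,SV} for the standard facts on $G_2$
recalled in this section. Angle brackets denote linear spans, wedge
signs are often omitted, and null vectors are non-zero.

A $\Gs$-structure on a $7$-dimensional real Lie algebra $\f g$ is a
$3$-form $\varphi$ with stabilizer $\Gs$. It determines an inner product
$g$ of index $4$ and a cross product, with
\[
g(u\times v,w)=\varphi(u,v,w),\qquad
u\times(u\times v)=g(u,v)u-g(u,u)v .
\]
We write $\psi$ for any convenient non-zero multiple of $*\varphi$. The
structure is \emph{torsion-free} if $d\varphi=d\psi=0$ or, equivalently,
if all the Levi-Civita operators $\nabla_u$, $u\in\f g$, lie in
$\f g^*_{2(2)}$. The holonomy algebra $\f{hol}$ is the smallest subspace
which contains all $[\nabla_u,\nabla_v]-\nabla_{[u,v]}$ and is stable
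under all $[\nabla_u,\cdot\,]$ \cite[Ch.~X, \S4]{KN}.

If $v$ is central, the Koszul formula gives
\begin{equation}\label{koszul}
2g(\nabla_uv,w)=2g(\nabla_vu,w)=dv^\flat(u,w).
\end{equation}
So a central $v$ is parallel if and only if $dv^\flat=0$, that is,
$v\perp[\f g,\f g]$. In the torsion-free case $dv^\flat$ belongs to
$\f g^*_{2(2)}\subset\bigwedge^2\f g^*$. This subspace is defined by
$\beta\wedge\psi=0$, and on it $\beta\wedge\varphi$ is a fixed non-zero
multiple of $*\beta$.

Besides Engel's theorem, we use three properties of a nilpotent Lie
algebra.
\begin{enumerate}
\item[(N1)] A $1$-form with $\alpha\wedge d\alpha=0$ is closed, because
a subalgebra of codimension one is an ideal.
\item[(N2)] Exact forms of top degree vanish, by unimodularity.
\item[(N3)] Suppose that the vector space $\f g^*$ is graded, and write
$d=d_m+d_{m+1}+\cdots$ with $d_i$ of degree $i$. Then $d_m$ is the
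differential of a nilpotent Lie algebra, being a limit of rescaled
conjugates of $d$. Homogeneous $d$-closed forms are $d_m$-closed.
\end{enumerate}

\subsection{Four-dimensional subspaces in the complex case}

Let $V$ be the complexification of $\f g$. We use two kinds of bases.
Let $(i,j,k)$ run over the cyclic permutations of $(1,2,3)$.

An orthonormal triple $X_1,X_2,X_3$ with $\varphi(X_1,X_2,X_3)=0$ is
completed to an orthonormal basis by $\Theta_i=-X_j\times X_k$ and
$\xi=\Theta_1\times X_1$. Let $x^i,\theta^i,\eta$ be the dual basis, and
put $\hat x^i=x^jx^k$, $\hat\theta^i=\theta^j\theta^k$. Then
\begin{equation}\label{ortho}
\begin{gathered}
\varphi=\eta\wedge\omega+\psi_+,\qquad
\psi=\tfrac12\omega^2+\psi_-\wedge\eta,\\
\omega=\textstyle\sum\theta^ix^i,\qquad
\psi_+=\theta^{123}-\sum\theta^i\hat x^i,\qquad
\psi_-=\sum x^i\hat\theta^i-x^{123}.
\end{gathered}
\end{equation}

A \emph{null basis} is a basis $P,Q,X,Y,S,T,Z$ whose dual basis
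$p,q,x,y,s,t,z$ satisfies
\begin{equation}\label{null}
\begin{aligned}
\varphi&=z(pq+xy+st)+pxs+qyt,\\
\psi&=pqxy+pqst+xyst-2zpxs+2zqyt .
\end{aligned}
\end{equation}
The metric is then a multiple of $z\cdot z-p\cdot q-x\cdot y-s\cdot t$.
Any non-null vector is proportional to the $Z$ of a null basis. The
eigenspaces of $Z\times\cdot$ on $Z^\perp$ are $\sn{P,X,S}$ and
$\sn{Q,Y,T}$, and the stabilizer $SL(3,\C)$ of $Z$ acts on them by the
standard representation and its dual. They are interchanged by the
symmetry
\begin{equation}\label{swap}
(p,q,x,y,s,t,z)\mapsto(-q,-p,t,s,y,x,-z).
\end{equation}
We write $SL_2$ for the subgroup fixing $S,T,Z$.

If $u,v$ are null and $g(u,v)\neq0$, then $u\times v$ is non-null, and
$u,v$ lie in opposite eigenspaces of $(u\times v)\times\cdot$. Hence
$u,v$ are proportional to the vectors $S,T$ of a null basis.

\begin{lemma}\label{types}
Let $\f a\subset V$ be a $4$-dimensional subspace with $\psi|_{\f a}=0$,
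and let $\f a^0\subset V^*$ be its annihilator. In a suitable basis
\eqref{ortho} or \eqref{null}, one of the following holds:
\begin{enumerate}
\item[(A)] $\f a^0=\sn{x^1,x^2,x^3}$;
\item[(B)] $\varphi|_{\f a}\neq0$ has kernel $\sn S$, and either
$t\in\f a^0$ or $\f a^0=\sn{z,x,p-cq}$ with $c\in\C$;
\item[(C)] $\f a^0=\sn{p,x,t}$;
\item[(D)] $\f a^0=\sn{z,x,t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Observe first that if $S,T\in\f a$ and $i_S\varphi=px+tz$ vanishes on
$\f a$, then $z|_{\f a}=0$. In this situation
$\varphi|_{\f a}=qyt|_{\f a}$ and, since $\psi|_{\f a}=0$,
\begin{equation}\label{M}
\f a=\sn{S,T}\oplus M,\quad M\subset\sn{P,Q,X,Y},\quad
px|_M=(pq+xy)|_M=0.
\end{equation}

Let $\varphi|_{\f a}\neq0$, so that its kernel is a line. If the line is
non-null, take it to be $\sn Z$. Then $L=\f a\cap Z^\perp$ is Lagrangian
for $pq+xy+st$, and $pxs|_L=qyt|_L\neq0$. Thus $L$ is the graph of an
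invertible symmetric map between the two eigenspaces, and $g|_{\f a}$ is
non-degenerate. By Hodge duality $\varphi|_{\f a^\perp}=0$, so an
orthonormal basis of $\f a^\perp$ gives (A).

If the line is null, take it to be $\sn S$. Unless $\f a\perp S$, we can
arrange that $T\in\f a$. Then \eqref{M} holds, with $qy|_M\neq0$. Using
$SL_2$ we make $x|_M=0$. Now $pq|_M=0$ gives (B).

Let $\varphi|_{\f a}=0$. If $g|_{\f a}$ has rank at least $2$, we can
arrange that $S,T\in\f a$. Then \eqref{M} holds with $qy|_M=0$, so $M$
meets $\sn{P,X}$ and $\sn{Q,Y}$ in two orthogonal lines. Using $SL_2$ we
make $M=\sn{X,Q}$, and a cyclic permutation of the pairs
$(P,Q),(X,Y),(S,T)$ gives (D). If the rank is smaller, then
$\f a=\sn Z\oplus\f a^\perp$ with $Z$ non-null. The space $\f a^\perp$
is stable under $Z\times\cdot$. It is not an eigenspace, because
$\varphi$ vanishes on it. As it is isotropic, \eqref{swap} and
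$SL(3,\C)$ bring it to $\sn{S,Q,Y}$, which is (C).
\end{proof}

\section{Holonomy of torsion-free $\Gs$-structures on nilpotent Lie
algebras}

Up to and including Lemma \ref{modelprop}, $(\f g,\varphi)$ is the
\emph{complexification} of a nilpotent Lie algebra with a torsion-free
$\Gs$-structure.

Let $\f a$ be an abelian ideal. The Lie derivative along $u\in\f g$
induces a nilpotent derivation $D_u$ of $\bigwedge\f a^*$. Exact forms
vanish on $\f a$, so Cartan's formulas give $D_u(\varphi|_{\f a})=0$ and
\begin{equation}\label{cocycle}
D_u\kappa(v)-D_v\kappa(u)=\kappa([u,v]),\qquad
D_u\sigma(v)-D_v\sigma(u)=\sigma([u,v]),
\end{equation}
where $\kappa(u)=(i_u\varphi)|_{\f a}$ and $\sigma(u)=(i_u\psi)|_{\f a}$.
The cocycle $\kappa$ is an algebraic counterpart of the period map used
by Baraglia \cite{Baraglia} for semi-flat coassociative fibrations.

\begin{lemma}\label{ideal}
There is a $4$-dimensional abelian ideal $\f a\subset\f g$ with
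$\psi|_{\f a}=0$.
\end{lemma}

\begin{proof}
A maximal abelian ideal of a nilpotent Lie algebra is its own
centralizer. Its dimension $k$ therefore satisfies $7-k\le k(k-1)/2$,
so $k\ge4$, and it contains a $4$-dimensional ideal $\f a$ of $\f g$.
Suppose that $\psi|_{\f a}\neq0$. Then $\f q=\ker\sigma$ is a complement
of $\f a$, and a subalgebra by \eqref{cocycle}. It acts on $\f a$ by
strictly upper triangular matrices $\rho=(\rho_{ij})$, with
$\rho_{ij}\in\f q^*$.

We claim that $\rho(u_0)$ has rank at most one for some $u_0\neq0$ in
the center of $\f q$. If $\f q$ is abelian, then
$\rho_{12}\wedge\rho_{23}=0$, and we take $u_0$ in the common kernel of
$\rho_{12},\rho_{23},\rho_{13}$. Otherwise $\f q$ is the Heisenberg
algebra, with center spanned by $u_0=[u_1,u_2]$. Apart from
$\rho_{14}(u_0)$, the only possible non-zero entries of $\rho(u_0)$ are
\[
A=\rho_{13}(u_0)=(\rho_{12}\wedge\rho_{23})(u_1,u_2),\qquad
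B=\rho_{24}(u_0)=(\rho_{23}\wedge\rho_{34})(u_1,u_2).
\]
Since $\rho(u_0)$ commutes with $\rho(\f q)$, we have
$B\rho_{12}=A\rho_{34}$. Wedging with $\rho_{23}$ gives $AB=-AB$, and
the claim follows.

The kernel of $\rho(u_0)$ is an ideal of $\f g$, so it contains a
$3$-dimensional ideal $\f b$. Put $\f c=\f a+\sn{u_0}$. By nilpotency
$[\f g,\f a]\subset\f b$. Hence $[\f g,\f c]\subset\f b$, while
$[\f b,\f c]=0$. Thus $\f b+\sn w$ is an abelian ideal for every
$w\in\f c$. The value of $\psi$ on $w$ and a fixed basis of $\f b$ is a
linear form on the plane $\f c/\f b$, so it vanishes for some
$w\notin\f b$.
\end{proof}

We fix such an ideal and go through the cases of Lemma \ref{types}. In
case (A) we reduce along a central vector, as in \cite{AS,CF,FL}. The
coframe is the one familiar from toric $G_2$-geometry \cite{MS}.

\begin{proposition}\label{caseA}
In case {\rm(A)}, either there is a central parallel null vector, or the
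basis \eqref{ortho} can be chosen so that
\begin{equation}\label{model}
dx^i=0,\qquad d\theta^i=\lambda_i\hat x^i,\qquad
d\eta=\textstyle\sum\lambda_ix^i\theta^i,
\end{equation}
where $\lambda_1,\lambda_2,\lambda_3$ are the three cube roots of a
non-zero number.
\end{proposition}

\begin{proof}
The kernel $\sn\xi$ of $\varphi|_{\f a}$ is an ideal, hence central. So
\[
d\theta^i=\textstyle\sum_j\Gamma_{ij}\theta^j+\sum_jF_{ij}\hat x^j,
\qquad d\eta=\sum B_{ij}x^i\theta^j+\sum b_i\hat x^i,
\]
with $\Gamma_{ij}\in\f a^0$ and $\tr\Gamma=0$. The forms $\hat x^i$ are
closed by (N2). The torsion-free condition reads
\[
d\omega=0,\qquad d\psi_-=0,\qquad d\eta\wedge\psi_-=0,\qquad
d\eta\wedge\omega+d\psi_+=0 .
\]
We separate terms by their degree in the $\theta^i$. The first equation
gives $dx^j=-\sum_i\Gamma_{ij}x^i$ and $\tr F=0$. The second gives
$dx^j=\sum_i\Gamma_{ji}x^i$ and $F=F^\top$. The third gives $B=B^\top$
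and $b_i=0$. The fourth gives $F+(\tr B)I-B=0$, so $B=F$. Finally
$d^2\eta=0$ gives $\tr F^2=0$ and $df^j=-\sum_i\Gamma_{ij}f^i$, where
$f^j=\sum_iF_{ij}x^i$.

Identify $\f q=\f g/\f a$ with $\C^3$, with its standard bilinear form
$u\cdot v$. Then $L_u=\Gamma(u)^\top$ is a representation of $\f q$ by
nilpotent matrices, and we have obtained
\begin{equation}\label{lsa}
[u,v]=L_uv-L_vu=L_v^\top u-L_u^\top v,\qquad F[u,v]=L_uFv-L_vFu .
\end{equation}
Since $\tr F=\tr F^2=0$, either $F$ is nilpotent or its eigenvalues are
the three cube roots of $\det F\neq0$. In the latter case $F$ has no
null eigenvector and is diagonalized by $SO(3,\C)$; if moreover $L=0$,
we get \eqref{model}. In all other cases we shall find a null $v\in\C^3$
killed by $F$ and by all $L_u$ and $L_u^\top$. Then $\sum v_i\Theta_i$
is central and null, and its dual $\sum v_i\theta^i$ is closed.

\emph{Suppose that $\f q$ is abelian.} By \eqref{lsa}, $L_uv\cdot w$ is
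totally symmetric and each $L_wF$ is symmetric. So $F$ and the $L_w$ are
commuting symmetric matrices. If $F$ has distinct eigenvalues, the $L_w$
are diagonalizable and nilpotent, hence zero. If $F$ is nilpotent, the
common kernel $K$ of all these matrices contains a null vector. Indeed
$K^\perp$ is invariant, so it is either zero or meets $K$.

\emph{Suppose that $\f q$ is the Heisenberg algebra}, with center
$\sn\zeta$. We first show that $L_\zeta=0$. Otherwise, as a commutator
of strictly triangular matrices, it has the form $L_\zeta w=\alpha(w)v$,
where $\alpha(v)=0$, and $L_wv=0$, $\alpha\circ L_w=0$ for all $w$.
Choose $u$ with $\alpha(u)=1$. By \eqref{lsa}, $\alpha(\zeta)=0$,
$L_u\zeta=v$ and $L_v=\ad_v$. Hence $\ker\alpha=\sn{v,\zeta}$ and
$[v,u]=c\zeta$ with $c\neq0$. This is absurd, since
\[
cv=[L_v,L_u]u=[v,L_uu]-cL_u\zeta=-cv .
\]

Now \eqref{lsa} gives $L_u\zeta=L_u^\top\zeta=0$. Thus the images of the
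$L_u$ lie in $\zeta^\perp$, and by \eqref{lsa} so do $\zeta$ and
$F\zeta$. In particular $\zeta$ is null, and $L$ is strictly triangular
for the flag $\sn\zeta\subset\zeta^\perp$. Take a null $w$ with
$w\cdot\zeta=1$ and a unit vector $e$ orthogonal to $w,\zeta$. Write
$[w,e]=c\zeta$, where $c\neq0$, and put
\[
A=L_we\cdot w,\qquad A'=L_ww\cdot e,\qquad m=F\zeta\cdot e .
\]
Adding the two expressions for $[w,e]\cdot w$ in \eqref{lsa} gives
$2c=A-A'$, and $[w,e]\cdot e=0$ gives $L_ew\cdot e=0$. The last equation
of \eqref{lsa}, applied to $(w,\zeta)$ and to $(w,e)$, gives $Am=0$ and
$cm=A'm$. Hence $3cm=0$. So $\zeta$ is a null eigenvector of $F$.
Therefore $F$ is nilpotent and $F\zeta=0$, and $\zeta$ is the required
vector.
\end{proof}

\begin{proposition}\label{caseBCD}
In cases {\rm(B)}, {\rm(C)} and {\rm(D)} there is a central parallel
null vector.
\end{proposition}

\begin{proof}
\emph{Case} (B). The kernel $\sn S$ of $\varphi|_{\f a}$ is central, and
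we show that $dt=0$. By \eqref{koszul}, $dt\in\f g_2^\C$, and $i_Sdt=0$.
Hence $t\wedge dt\wedge\varphi$, a multiple of $*(i_Sdt)$, vanishes. If
$t\in\f a^0$ and $dt\neq0$, then $t\wedge dt$ spans $\bigwedge^3\f a^0$
by (N1). This contradicts $\varphi|_{\f a}\neq0$.

So let $\f a^0=\sn{z,x,w}$, with $w=p-cq$. Solving $dt\wedge\psi=0$ and
$i_Sdt=0$ gives
\begin{align*}
dt={}&k_1xq+k_2(pq-xy)+k_3py+k_4(2zp-yt)\\
&+k_5(2zx+qt)+k_6(2zt+px)+k_7pt+k_8xt .
\end{align*}
As $S$ is central, $i_S\varphi$ is closed:
\begin{equation}\label{domega}
d(px)+dt\wedge z-t\wedge dz=0 .
\end{equation}
If $c=0$, then $d(px)=0$ by (N2) for $\f g/\f a$. Wedging
\eqref{domega} with $z$ shows that $z\wedge dz\in\bigwedge^3\f a^0$
vanishes. So $dz=0$ and $dt\wedge z=0$, which forces all $k_i=0$.

Let $c\neq0$. From $dt|_{\f a}=0$ we get $k_3=k_4=0$ and $k_5=-ck_7$.
The form $dt\wedge dt\wedge\varphi$ is exact, so $g(dt,dt)=0$, which
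means $k_2=0$. Now $dt\equiv(k_7w+2k_6z)t$ modulo $x$. Thus $t|_{\f a}$
is an eigenvector of $D_u$ whenever $x(u)=0$, and nilpotency gives
$k_6=k_7=0$. We are left with $dt=x(k_1q+k_8t)$.

Wedge \eqref{domega} with $x$. Since $p,t$ are independent modulo
$\f a^0$, we obtain $x\wedge dx=x\wedge dz=0$. So $dx=0$ and
$dz=x\wedge\beta$ with $\beta\in\f a^0$, and \eqref{domega} becomes
\[
dp\equiv z(k_1q+k_8t)+\beta\wedge t \pmod x .
\]
On $\f a$ we have $p=cq$, so $D_Zq\equiv(k_1/c)q$ modulo $t$, while
$D_Zt=0$. Hence $k_1=0$, and $dt=0$ by (N1).

\smallskip
\emph{Case} (C). Here $\f a=\sn{S,Q,Y,Z}$, $\kappa(\f a)=0$ and
\[
\kappa(P)=qz,\quad\kappa(X)=yz,\quad\kappa(T)=zs+qy,\quad
\sigma(u)=-2t(u)\,zqy .
\]
By \eqref{cocycle}, $t([P,X])=0$ and $D_u\sigma(T)=t([u,T])\sigma(T)$
for $u=P,X$. By nilpotency $dt=0$, and the kernel $\sn S$ of $\sigma(T)$
commutes with $P$ and $X$. It remains to show that $v=[T,S]$ vanishes.

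Contract with $S$ the equations \eqref{cocycle} for $\kappa$ and the
pairs $(P,T)$, $(X,T)$. Using $i_SD_u=D_ui_S-i_{[u,S]}$, we find
\[
D_Pz=q(v)z-z(v)q,\qquad D_Xz=y(v)z-z(v)y .
\]
The equation for $(P,X)$, taken modulo $z$, then reads $2z(v)\,qy=0$. So
$z(v)=0$, and nilpotency gives first $q(v)=y(v)=0$ and then $v=0$.

\smallskip
\emph{Case} (D). Here $\f a=\sn{P,Q,Y,S}$, $\kappa(\f a)=0$ and
\[
\kappa(Z)=pq,\quad\kappa(X)=sp,\quad\kappa(T)=qy,\quad
\sigma(u)=-i_{\tau(u)}(pqys),
\]
where $\tau(u)=x(u)S+t(u)Y$. Put $E=\sn{Y,S}$. The equation for $\sigma$
says that $[u,\tau(v)]-[v,\tau(u)]=\tau([u,v])$. Therefore
\begin{equation}\label{tau}
[Z,E]\subset E,\qquad [X,Y]-[T,S]=\tau([X,T]).
\end{equation}
Give $x,t$ degree $1$, give $z,p,q$ degree $0$, and give $y,s$ degree
$-1$. Then $\varphi$ and $\psi$ have degree $0$, and by \eqref{tau} $d$
has no part of negative degree. We apply (N3) to $d_0$. We have $d_0z=0$,
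$d_0=z\wedge N$ on $\sn{x,t,y,s}$, and
\[
d_0p=z\wedge Np+H_p,\qquad d_0q=z\wedge Nq+H_q,\qquad
H_p,H_q\in\sn{x,t}\wedge\sn{y,s}.
\]
Here $N$ is a nilpotent derivation preserving $\sn{x,t}$, $\sn{p,q}$ and
$\sn{y,s}$. Write
\[
Nx=\alpha x+\beta t,\quad Nt=\gamma x-\alpha t,\quad
Np=bp+b'q,\quad Nq=b''p-bq,
\]
so that $\beta\gamma=-\alpha^2$ and $b'b''=-b^2$. The terms of $d_0\psi$
divisible by $zpq$ give $N(xy+st)=0$, that is, $Ny=-\alpha y+\gamma s$
and $Ns=\beta y+\alpha s$. With $r=xy+ts$ it follows that
\[
N(xs)=2\alpha xs+\beta r,\quad N(yt)=-2\alpha yt-\gamma r,\quad
Nr=2\gamma xs-2\beta yt .
\]
The terms of $d_0\varphi$ divisible by $zq$ and by $zp$ give
\[
H_p=b'xs-(b+2\alpha)yt-\gamma r,\qquad
H_q=-(b+2\alpha)xs-b''yt-\beta r .
\]
The remaining terms give $H_p\,xs+H_q\,yt=0$, so $b=-2\alpha$. Next,
$d_0^2=0$ gives $NH_p=bH_p+b'H_q$ and $NH_q=b''H_p-bH_q$. Comparing the
coefficients of $xs$ and $yt$ we get
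\[
\gamma^2=2\alpha b',\qquad 2\beta\gamma=-b'b'',\qquad
\beta^2=-2\alpha b''.
\]
The middle equation says $-2\alpha^2=4\alpha^2$. Hence
$\alpha=\beta=\gamma=b=b'b''=0$. By \eqref{swap} we may assume $b''=0$.
Then $d_0p=b'(zq+xs)$, and $d_0$ kills the other six basis forms.

We return to $d$. Now $dx,dt\in\sn{xt}$, so $dx=dt=0$ by (N1). It is
therefore enough to find a non-zero central vector in $E$. If $b'=0$,
then $E$ is an ideal and we are done.

Let $b'\neq0$. The image of $Z$ in $\f g/\f a$ spans an ideal, so it is
central, and $K=\ker(\ad_Z|_{\f a})$ is an ideal of $\f g$. By
\eqref{tau} and the form of $d_0$, the ideal $K$ contains $E$ but not
$Q$. It also contains $[X,S]\in-b'P+E$. Thus $K=\sn{P,Y,S}$. Restricting
to $K$ the equation \eqref{cocycle} for $\kappa$ and $(X,T)$ gives
$D_T(sp|_K)=0$, whence $[T,Y]=0$. As $\ad_T$ preserves $E$, we get
$[T,S]\in\sn Y$. By \eqref{tau}, $[X,Y]\in\sn Y$, so $[X,Y]=0$ and $Y$
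is central.
\end{proof}

\begin{lemma}\label{modelprop}
The structure \eqref{ortho} on the Lie algebra \eqref{model} has
holonomy algebra $\f g_2^\C$. Moreover, the center $\sn\xi$ of this Lie
algebra is non-null for every closed $3$-form $\varphi'$ in the
$GL(7,\C)$-orbit of $\varphi$.
\end{lemma}

\begin{proof}
Let $\f l\subset\f g_2^\C$ be the Lie algebra generated by the
$\nabla_u$. By \eqref{koszul}, $\nabla_\xi$ has the seven distinct
eigenvalues $0,\pm\sqrt{-1}\,\lambda_i/2$. So if $U$ is an
$\f l$-invariant subspace, then $U$ or $U^\perp$ contains $\xi$. That
subspace also contains all $\nabla_u\xi=\nabla_\xi u$, hence it is
$\f g$. Thus $\f l$ is irreducible, and so semisimple of rank at most
two. Among such algebras only $\f{sl}(2,\C)$ and $\f g_2^\C$ have a
faithful irreducible representation of dimension $7$. The first is
excluded because the eigenvalues of $\nabla_\xi$ do not lie on a real
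line. Now $\f{hol}$ is an ideal of $\f l=\f g_2^\C$. It is non-zero,
since otherwise $\f l$ would be a homomorphic image of $\f g$.

For the second statement, $\omega'=i_\xi\varphi'$ is closed. This forces
$\omega'=\omega_1+\omega_2$ with $\omega_1\in\sn{x^i\theta^j}$ and
$\omega_2\in\sn{\hat x^i}$. Let $c$ be the coefficient of $\theta^{123}$
in $\varphi'$. The part of $d\varphi'$ quadratic in the $\theta^i$ is
\[
d\eta\wedge\omega_1+c\,d\theta^{123}=d\eta\wedge(\omega_1-c\omega).
\]
As $d\eta$ has rank $6$, we get $\omega_1=c\omega$. So $\omega'$ has
rank $6$ or rank at most $2$. But contraction with a null vector has
rank $4$, by \eqref{null}.
\end{proof}

From now on $\f g$ is real again.

\begin{lemma}\label{examples}
The forms \eqref{phie} are torsion-free $\Gs$-structures on $\f g_1$.
The center is $\sn{e_7}$, and $\e\,g(e_7,e_7)<0$.
\end{lemma}

\begin{proof}
The center is $\sn{e_7}$ because $de^7$ has rank $6$. Let $\delta^2=\e$
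and
\[
\omega_0=e^{15}+e^{16}-e^{25}-e^{34},\qquad
\Omega_\pm=(e^5\pm\delta e^1)(e^6\mp\delta e^2)(e^4\pm\e\delta e^3).
\]
Then $\varphi_\e=\Omega_++\Omega_--e^7\wedge\omega_0$ and
$\Omega_+-\Omega_-=-2\delta\rho$, where
$\rho=e^{123}+e^{146}+e^{245}-\e e^{356}$. We have $\omega_0^3\neq0$,
$\Omega_+\wedge\Omega_-\neq0$ and $\omega_0\wedge\Omega_\pm=0$. So over
$\C$ the form $\varphi_\e$ can be written as in \eqref{null}, with
$pxs=\Omega_+$, $qyt=\Omega_-$ and $z\in\C e^7$. In particular it has
open orbit, and $\psi$ is a combination of $\omega_0^2$ and
$e^7\wedge\rho$. From \eqref{g1},
\[
d\omega_0=0,\quad d\rho=0,\quad de^7\wedge\rho=0,\quad
de^7\wedge\omega_0=2(e^{1256}-e^{2346}-e^{1345})=2\,de^{456},
\]
and $e^{235},e^{136},e^{124}$ are closed. Hence $d\varphi_\e=d\psi=0$.
The stabilizer is not the compact $G_2$, because a non-abelian nilpotent
Lie algebra has no definite Ricci-flat metric \cite[Theorem
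2.4]{Milnor}. Finally, the square of $e_7\times\cdot$ on $e_7^\perp$ is
$-g(e_7,e_7)$, and its eigenspaces are real exactly when $\e=1$.
\end{proof}

\begin{theorem}\label{main}
Let $\varphi$ be a torsion-free $\Gs$-structure on a $7$-dimensional
real nilpotent Lie algebra $\f g$.
\begin{enumerate}
\item[(i)] If $\f g\cong\f g_1$, then $(\f g,\varphi)$ is isomorphic to
$(\f g_1,c\varphi_\e)$ for a unique $c\in\R\setminus\{0\}$ and a unique
$\e\in\{\pm1\}$, and $\f{hol}=\f g^*_{2(2)}$.
\item[(ii)] If $\f g\not\cong\f g_1$, then the center of $\f g$ contains
a parallel null vector, $\f{hol}$ consists of nilpotent endomorphisms,
and $\dim\f{hol}\le6$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas \ref{types} and \ref{ideal} and Propositions \ref{caseA} and
\ref{caseBCD}, the complexification of $(\f g,\varphi)$ either has the
form \eqref{model} or has a central parallel null vector. By Lemma
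\ref{examples}, the first alternative holds for $(\f g_1,\varphi_\e)$.
By Lemma \ref{modelprop} it then holds for every torsion-free structure
on $\f g_1$, and it implies full holonomy.

\emph{The first alternative.} We show that it forces
$(\f g,\varphi)\cong(\f g_1,c\varphi_\e)$ for a unique $(c,\e)$. The
real space $W=[\f g,\f g]^\perp$ has complexification
$\sn{X_1,X_2,X_3}$. The operator
$F=\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)$ on it is
characterized by
\[
[u,v]=-Fu\times v-u\times Fv,
\]
so it is real. The triple $(W,g,F)$ determines $(\f g,\varphi)$. Indeed,
an isomorphism of triples carries a complex orthonormal eigenbasis to
another one. By \eqref{ortho} and \eqref{model} it extends to an
isomorphism of the complexified structures. The extension is real,
because $W$ generates $\f g$ under the cross product.

The operator $F$ has exactly one real eigenvalue $\lambda\neq0$.
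Identify the plane orthogonal to its eigenline with $\C$, so that $F$ is
multiplication by $\lambda e^{2\pi\sqrt{-1}/3}$. Since $F$ is
self-adjoint, $g(u,v)=\operatorname{Re}(auv)$ on this plane, and a
change of coordinate makes $a=1$. So the triple is determined by
$\lambda$ and by the sign of $g$ on the eigenline. For an orthogonal
basis $w_i$ of $W$, the center is spanned by $(w_1\times w_2)\times w_3$,
whose square norm is $\prod g(w_i,w_i)$. Hence $\lambda$ and the sign of
$g$ on the center form a complete set of invariants.

Replacing $\varphi$ by $k^3\varphi$, with $k\in\R\setminus\{0\}$,
multiplies $g$ by $k^2$, the cross product by $k$, and $\lambda$ by
$1/k$. By Lemma \ref{examples}, the forms $c\varphi_\e$ realize each
value of the two invariants exactly once.

\emph{The second alternative.} Let $\f p\subset\f g$ be the space of
central parallel vectors. Its complexification contains a null vector.
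Suppose that $\f p$ does not. Then $\f p$ is definite of dimension at
least two, and $\f g$ is not abelian. Take non-zero orthogonal
$u,v\in\f p$. The vectors $u,v,w=u\times v$ are parallel and non-null.
So $\f h=\sn{u,v,w}^\perp$ is non-degenerate of dimension $4$, contains
$[\f g,\f g]$, and is stable under the cross product with $u,v,w$.

Choose a central $n\neq0$ in $[\f g,\f g]$. If $n$ is non-null, then
$\nabla_n$ kills $u,v,n$ by \eqref{koszul}. These vectors generate
$\f g$ under the cross product, so $\nabla_n=0$ and $n\in\f p$. If $n$
is null, then $n,u\times n,v\times n$ span an isotropic subspace of
$\f h$. The last two are independent, because $\sn{u,v}$ is definite, so
$n$ is a combination of them. Their duals $i_ni_u\varphi$ and
$i_ni_v\varphi$ are closed, and again $n\in\f p$. But
$\f p\cap[\f g,\f g]$ is isotropic, which contradicts the definiteness
of $\f p$.

The assertions on $\f{hol}$ in (ii) are proved in the Appendix.
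\end{proof}

\begin{corollary}
A compact $7$-dimensional nilmanifold $\Gamma\backslash G$ has an
invariant metric with holonomy $\Gs$ if and only if the Lie algebra of
$G$ is isomorphic to $\f g_1$. Up to scale and automorphisms of $\f g_1$
there are exactly two such inner products, those of $\varphi_1$ and
$\varphi_{-1}$.
\end{corollary}

\begin{proof}
If the holonomy is $\Gs$, the parallel $3$-forms on the simply connected
group $G$ form a non-null line. Left translations are isometries and $G$
is connected, so these forms are left-invariant, and Theorem \ref{main}
applies. Conversely, $\varphi_{\pm1}$ descend to $\Gamma\backslash G$.
The two inner products have the same index and opposite signs on the
center, so they are inequivalent.
\end{proof}

\begin{remark}
A definite center contains no null vector, so Theorem \ref{main}
contains the classification in \cite{FL} and extends it to decomposable
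Lie algebras. It also shows that all the structures on $\f g_1$
parametrized there have full holonomy, and that their only continuous
invariant is the scale.
\end{remark}

\begin{remark}
The bound in {\rm(ii)} is attained: a structure with $6$-dimensional
holonomy on $(0,0,0,12,13,15,14+23)$ is given in \cite{FL}. The gap
between $6$ and $14$ does not persist on general Lie groups, where
left-invariant metrics with holonomy algebras of dimension $7$ and $8$
in $\f g^*_{2(2)}$ exist \cite{FK}.
\end{remark}

\section*{Appendix}

Let $(\f g,\varphi)$ be complexified, nilpotent and torsion-free, and
let the vector $S$ of a null basis be central and parallel. We prove
that $\f{hol}$ lies in the nilradical of a Borel subalgebra of
$\f g_2^\C$. This nilradical has dimension $6$ and consists of nilpotent
endomorphisms.

The connection takes values in the $8$-dimensional stabilizer
$\f{sl}_2\ltimes\f n$ of $S$. Let $\lambda,\mu,\nu$ be its components
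along $\f{sl}_2$ and $\gamma_1,\dots,\gamma_5$ those along the
nilradical $\f n$. These are $1$-forms, and they vanish on $S$ by
\eqref{koszul}. The structure equations are $dt=0$ and
\begin{equation}\label{str}
\begin{aligned}
dx&=\nu p-\mu x+\gamma_1t, &
dq&=-\mu q-\nu y+2\gamma_1z-\gamma_3x+\gamma_4t,\\
dp&=\mu p+\lambda x-\gamma_2t, &
dy&=-\lambda q+\mu y+2\gamma_2z+\gamma_3p+\gamma_5t,\\
dz&=\gamma_1p+\gamma_2x+\gamma_3t,\quad &
ds&=-\gamma_1y+\gamma_2q+2\gamma_3z-\gamma_4p-\gamma_5x .
\end{aligned}
\end{equation}
Indeed, the eight endomorphisms of $\f g^*$ which multiply these
$1$-forms are independent and annihilate $t$ and \eqref{null}. Assign
bidegrees
\[
\deg p=-\deg q=(1,0),\quad \deg x=-\deg y=(1,1),\quad
\deg t=-\deg s=(2,1),
\]
and $\deg z=(0,0)$. The endomorphisms attached to
$\nu,\mu,\lambda,\gamma_1,\dots,\gamma_5$ have bidegrees
\[
(0,-1),\ (0,0),\ (0,1),\ (1,0),\ (1,1),\ (2,1),\ (3,1),\ (3,2).
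\]
Accordingly $\nabla$ and $d=\sum d_{(i,j)}$ split into homogeneous
parts, each of the form \eqref{str}. Put $d_i=\sum_jd_{(i,j)}$; this
coarser splitting is $SL_2$-invariant. We may assume $d\neq0$. Let
$m\ge-1$ be the least $i$ with $d_i\neq0$.

If $m\ge2$, then $\lambda,\mu,\nu$ are multiples of the closed form $t$.
The curvature then takes values in the ideal $\f n$, and we are done.
Let $m\le1$.

\smallskip
\emph{Step 1. After a change of basis in $SL_2$, the only possibly
non-zero values of $d_m$ on the basis are}
\begin{equation}\label{lead}
\begin{aligned}
m=-1:&\quad d_mp=k\,qx;\\
m=0:&\quad d_mp=l\,zx-h\,qt,\quad d_mz=h\,qx,\quad d_my=(l+2h)qz;\\
m=1:&\quad d_my=k\,qx .
\end{aligned}
\end{equation}
These have bidegrees $(-1,1)$, $(0,1)$ and $(1,2)$. By (N3) we may
assume in this step that $d=d_m$.

If $m=-1$, then $\lambda,\mu,\nu\in\sn{q,y}$ and all $\gamma_i=0$. By
(N1), $dq=dy=0$. By Engel's theorem we can make $dx=0$. Then
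$\mu=\nu=0$, and $dy=0$ gives $\lambda=kq$.

If $m=0$, then $\lambda,\mu,\nu\in\sn z$,
$\gamma_1,\gamma_2\in\sn{q,y}$, and the other forms vanish. As $i_Zd$ is
nilpotent on $\sn{p,x}$, we can make $\mu=\nu=0$ and $\lambda=lz$. If
$l\neq0$, then $d^2p\equiv l\gamma_1px$ modulo $t$ gives $\gamma_1=0$,
and nilpotency of $i_Zd$ on $\sn{q,y}$ gives $\gamma_2=hq$. If $l=0$, we
are still free to triangularize $i_Zd$ on $\sn{q,y}$, with the same
result.

If $m=1$, then $\lambda,\mu,\nu\in\sn{p,x}$,
$\gamma_1,\gamma_2\in\sn z$, $\gamma_3\in\sn{q,y}$ and
$\gamma_4=\gamma_5=0$. Since $i_Pdz=-\gamma_1$ and $i_Xdz=-\gamma_2$,
nilpotency gives $\gamma_1=\gamma_2=0$. Then $dp=dx=0$ by (N1), and
$d^2z=0$ gives $d\gamma_3=0$. By Engel's theorem $\sn{q,y}$ contains a
non-zero closed form, so we can make $dq=0$ and $\gamma_3=aq$. Now
$dq=0$ means $\nu=0$ and $\mu=ax$. Then $i_Xdy\equiv ay$ modulo $q$, so
$a=0$. Finally $dp=0$ gives $\lambda=kx$.

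\smallskip
\emph{Step 2. In this basis $d_{(i,j)}=0$ whenever $j\le0$.}

Otherwise let $e=d_{(i,j)}$ be the first non-zero component with $j\le0$
in lexicographic order. Then $m<i\le2$, and there are five possible
bidegrees. Components whose first degree is less than $i$ have positive
second degree. So the part of $d^2=0$ of bidegree $\deg d_m+\deg e$ is
\begin{equation}\label{anti}
d_me+ed_m=0 .
\end{equation}
The only components preceding $e$ have bidegree $(-1,1)$, $(0,1)$ or
$(1,j')$ with $j'\ge1$. The first two always have the form shown in
\eqref{lead}. Below we list the terms of the connection forms which
make up $e$, and show that they vanish.
\begin{itemize}
\item $(0,-1)$: $\nu=az$, $\gamma_1=by$. Here $m=-1$, $ex=a\,zp+b\,yt$
and $ez=b\,yp$. Applying \eqref{anti} to $x$ and $z$ gives $a=b=0$.

\item $(0,0)$: $\mu=az$, $\gamma_1=bq$, $\gamma_2=cy$. The earlier
components do not contribute to the nilpotent operator $i_Zd$. It is
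therefore triangular for the lexicographic order. Its diagonal entries
at $p,q,y$ are $a$, $-a-2b$, $a-2c$, so $a=b=c=0$.

\item $(1,-1)$: $\nu=ap$. Here $eq=-a\,py$. By \eqref{lead}, $d_mq=0$
and $d_m(py)\neq0$, so \eqref{anti} gives $a=0$.

\item $(1,0)$: $\nu=ax$, $\mu=bp$, $\gamma_1=cz$, $\gamma_3=fy$. As in
the second case, $i_Pd$ is triangular. Its diagonal entries at $x,z,q,y$
are $-a-b$, $-c$, $-b$, $b-f$, so all four constants vanish.

\item $(2,0)$: $\nu=at$, $\gamma_1=bp$, $\gamma_4=cy$. Here
$ep=ez=ey=0$ and
\[
ex=(a-b)tp,\quad eq=2b\,pz-(a+c)ty,\quad es=(c-b)py .
\]
Unless $m=0$ and $h=0$, one of $d_mp,d_mz,d_my$ is a non-zero multiple
of $qx$. Then \eqref{anti} gives $e(qx)=0$, so $a=b=c=0$. If $m=0$ and
$h=0$, then $l\neq0$. Applying \eqref{anti} to $s,x,y$ gives $b=c$,
$a=b$ and $a+c=0$, with the same conclusion.
\end{itemize}

By Step 2, $\nu=0$ and $\mu,\gamma_1\in\sn{x,t}$. Then $dx\in\sn{xt}$,
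so $dx=0$ by (N1), and hence $d\mu=0$. Since $\nu=0$, the connection
takes values in a Borel subalgebra. Since $d\mu=0$, its curvature takes
values in the nilradical. The nilradical is an ideal, so it contains
$\f{hol}$. \qed

\begin{thebibliography}{99}

\bibitem{AS} V. Apostolov, S. Salamon, \emph{K\"ahler reduction of
metrics with holonomy $G_2$}, Comm. Math. Phys. {\bf 246} (2004),
43--61.

\bibitem{Baraglia} D. Baraglia, \emph{Moduli of coassociative
submanifolds and semi-flat $G_2$-manifolds}, J. Geom. Phys. {\bf 60}
(2010), 1903--1918.

\bibitem{BFK} V. del Barco, A.C. Ferreira, I. Kath, \emph{Left-invariant
$G_2^*$-structures of type III}, arXiv:2506.14031.

\bibitem{Berger} M. Berger, \emph{Sur les groupes d'holonomie homog\`ene
des vari\'et\'es \`a connexion affine et des vari\'et\'es
riemanniennes}, Bull. Soc. Math. France {\bf 83} (1955), 279--330.

\bibitem{Bryant} R.L. Bryant, \emph{Metrics with exceptional holonomy},
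Ann. of Math. {\bf 126} (1987), 525--576.

\bibitem{CF} D. Conti, M. Fern\'andez, \emph{Nilmanifolds with a
calibrated $G_2$-structure}, Differ. Geom. Appl. {\bf 29} (2011),
493--506.

\bibitem{FK} A. Fino, I. Kath, \emph{Holonomy groups of
$G_2^*$-manifolds}, Trans. Amer. Math. Soc. {\bf 371} (2019),
7725--7755.

\bibitem{FL} A. Fino, I. Luj\'an, \emph{Torsion-free
$G_{2(2)}^*$-structures with full holonomy on nilmanifolds}, Adv. Geom.
{\bf 15} (2015), 381--392.

\bibitem{Freibert} M. Freibert, \emph{Calibrated and parallel structures
on almost Abelian Lie algebras}, arXiv:1307.2542.

\bibitem{Gong} M.P. Gong, \emph{Classification of nilpotent Lie algebras
of dimension 7 (over algebraically closed fields and $\R$)}, Ph.D.
Thesis, University of Waterloo, 1998.

\bibitem{Kath} I. Kath, \emph{$G^*_{2(2)}$-structures on
pseudo-Riemannian manifolds}, J. Geom. Phys. {\bf 27} (1998), 155--177.

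\bibitem{Kath2} I. Kath, \emph{Indefinite symmetric spaces with
$G_{2(2)}$-structure}, arXiv:1111.1394.

\bibitem{KN} S. Kobayashi, K. Nomizu, \emph{Foundations of Differential
Geometry}, Vol. II, Interscience, 1969.

\bibitem{MS} T.B. Madsen, A. Swann, \emph{Toric geometry of
$G_2$-manifolds}, Geom. Topol. {\bf 23} (2019), 3459--3500.

\bibitem{Milnor} J. Milnor, \emph{Curvatures of left invariant metrics
on Lie groups}, Adv. Math. {\bf 21} (1976), 293--329.

\bibitem{SV} T.A. Springer, F.D. Veldkamp, \emph{Octonions, Jordan
Algebras and Exceptional Groups}, Springer, 2000.

\end{thebibliography}
\end{document}
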